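\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\MF}{\mathbb{F}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title{Flat manifolds with multiplicity-free holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjecturally every finite group is the holonomy group of a closed flat manifold whose rational holonomy representation is multiplicity-free. This is proved for all finite groups up to an abelian direct factor. Without such a factor it is proved for the solvable groups with abelian Sylow subgroups, for all but finitely many metabelian $p$-groups of any given $p$-class, and for the symmetric, alternating and general linear groups. The general case remains open (see Remark \ref{open}).
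\end{abstract}

\maketitle

\section{Introduction}

In what follows $G$ denotes a finite group. By a theorem of Auslander and Kuranishi \cite{AK} there is a closed flat manifold with holonomy group $G$. Its fundamental group is a \emph{Bieberbach group}, i.e.\ a torsion-free extension
\begin{equation}\label{ext}
0\to L\to \Gamma \to G\to 1
\end{equation}
of $G$ by a faithful $\MZ G$-lattice $L$. We ask how small the multiplicities in the \emph{rational holonomy representation} $\MQ\otimes L$ can be made. The classical construction takes for $L$ a relation module, and for non-cyclic $G$ the module $\MQ\otimes L$ then contains the regular representation. In the other direction, for $G\neq 1$ the module $\MQ\otimes L$ is never irreducible (Hiss and Szczepa\'nski \cite{HS91}), and it always has two non-isomorphic constituents (Lutowski \cite{Lut}). Szczepa\'nski's list of problems \cite{Sz06} contains the following conjecture.

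\medskip
\noindent\textbf{Conjecture.} \emph{Every finite group is the holonomy group of a Bieberbach group whose rational holonomy representation is multiplicity-free.}
\medskip

The condition comes from the study of symmetries. The outer automorphism group of $\Gamma$ is finite if and only if $\MQ\otimes L$ is multiplicity-free and its irreducible constituents stay irreducible over the reals \cite{Sz96}. Hiss and Szczepa\'nski \cite{HS95} investigate the holonomy groups of such $\Gamma$. For groups with cyclic Sylow subgroups the conjecture follows from the theory of Brauer trees, which Plesken \cite{Ple} applied to flat manifolds.

This paper does not settle the conjecture in full. We prove that it holds for every $G$ after multiplication by a power of a cyclic group, and that it holds as stated for several large classes of groups (Theorems \ref{main} and \ref{linear}). No novelty is claimed for abelian groups or for groups with cyclic Sylow subgroups. The main tool is to twist the repeated constituents of a lattice by different families of linear characters. Each family is chosen to afford a lattice that has a large trivial quotient, so that the cohomology class of \eqref{ext} survives the twist.

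\section{Bieberbach groups and $p$-adic lattices}

The group $\Gamma$ in \eqref{ext} is torsion-free if and only if the extension class in $H^2(G,L)$ restricts non-trivially to every subgroup of prime order (see for instance \cite{Cha}). As in \cite{Ple} we treat one prime $p$ at a time.

\begin{Definition}
Let $V$ be a finite dimensional $\MQ_pG$-module. A \emph{$G$-torus} for $V$ is a module $T(L):=V/L$, where $L$ is a full $\MZ_pG$-lattice in $V$. The \emph{constituents} and the \emph{character} of $T(L)$ are those of $V$. The torus is called \emph{multiplicity-free} if $V$ is a sum of pairwise non-isomorphic irreducible $\MQ_pG$-modules. A \emph{section} of $V$ is a module $L_1/L_2$, where $L_2\subseteq L_1$ are full $\MZ_pG$-lattices in $V$.
\end{Definition}

The sections of $V$ are exactly the finite submodules of the tori for $V$. Submodules and quotients of sections are sections, and the quotient of a torus for $V$ by a finite submodule is again a torus for $V$. For all subgroups $U\leq G$ there are isomorphisms $H^1(U,T(L))\cong H^2(U,L)$ that commute with restriction.

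\begin{Definition}
A class $c\in H^1(G,T)$ \emph{detects} an element $x\in G$ of order $p$ if its restriction to $\langle x\rangle$ is non-zero. The torus $T$ is \emph{special} if some class detects all elements of order $p$. The group $G$ is \emph{$p$-admissible} if it has a multiplicity-free special torus, and \emph{admissible} if it is $p$-admissible for all primes $p$ dividing $|G|$.
\end{Definition}

\begin{Proposition}\label{global}
Let $G$ be admissible and let $V$ be the sum of all irreducible $\MQ G$-modules, each taken once. Then there is a Bieberbach group with holonomy group $G$ and rational holonomy representation $V$. In particular the conjecture holds for $G$.
\end{Proposition}

\begin{proof}
For $p$ dividing $|G|$ let $T(L_p)$ be multiplicity-free and special. Every irreducible $\MQ_pG$-module occurs in $\MQ_p\otimes V$, so $\MQ_p\otimes V$ contains a full $\MZ_pG$-lattice of the form $L_p\oplus L_p'$. Choose a $\MZ G$-lattice $L$ in $V$ with these finitely many completions. Then $L$ is faithful, and for all $U\leq G$
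$$H^2(U,L)=\bigoplus_{p}H^2(U,L_p\oplus L_p').$$
The sum of the local classes restricts non-trivially to every subgroup of prime order.
\end{proof}

\begin{Example}\label{heller}
Let $L=\Omega^2\MZ_p$ be the second Heller translate of the trivial $\MZ_pG$-lattice. Then $H^2(U,L)\cong\hat H^0(U,\MZ_p)=\MZ_p/|U|\MZ_p$ for all $U\leq G$, and the class of $1$ shows that $T(L)$ is special.

Now let the Sylow $p$-subgroups of $G$ be cyclic and non-trivial. By \cite{Green} the character of $L$ belongs to the vertex of the Brauer tree that is reached from the trivial character after two steps of the walk around the tree. It is either absolutely irreducible or the sum of the exceptional characters. So $G$ is $p$-admissible (cf.\ \cite{Ple}).
\end{Example}

\section{Methods}

\subsection{Elementary constructions}

The following facts are standard. Induced lattices are used in this way for instance in \cite{CW}.

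\begin{Lemma}\label{basic}
Let $x\in G$ have order $p$.
\begin{itemize}
\item[(a)] A class $(c_1,c_2)\in H^1(G,T_1\oplus T_2)$ detects $x$ if $c_1$ or $c_2$ does.
\item[(b)] If $x$ acts trivially on $T$, then a cocycle $c:G\to T$ detects $x$ if and only if $c(x)\neq 0$.
\item[(c)] Let $N\trianglelefteq G$ with $x\notin N$. If a class of $G/N$ detects $xN$, then its inflation detects $x$.
\item[(d)] Let $H\leq G$, let $T$ be an $H$-torus and let $c\in H^1(H,T)$. Then there is a class in $H^1(G,\ind_H^GT)$ that detects all $G$-conjugates of the elements detected by $c$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first three statements follow from the definitions. The isomorphism $H^1(G,\ind_H^GT)\to H^1(H,T)$ of Shapiro's lemma is the restriction to $H$ followed by an $H$-homomorphism $\ind_H^GT\to T$. So the preimage of $c$ detects every element that $c$ detects. Moreover the elements detected by a class of $G$ form a union of conjugacy classes.
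\end{proof}

By (c), if $N$ is a normal $p'$-subgroup and $G/N$ is $p$-admissible, then so is $G$.

\subsection{Sections from Clifford theory}

We write $\hat A$ for the character group of a finite abelian group $A$ and $\zeta_r$ for a primitive $r$-th root of unity.

\begin{Lemma}\label{clifford}
Let $G=A\rtimes Q$, where $A$ is an abelian $p$-group. Let $\lambda\in\hat A$ have order $p^k>1$, and assume that all non-trivial subgroups of $\langle\lambda\rangle$ have the same stabilizer $S$ in $Q$. Let $W$ be a $\MZ_pS$-lattice such that $W/pW$ is irreducible. Then $\ind_S^Q(W/p^kW)$, with trivial action of $A$, is a section of a multiplicity-free $\MQ_pG$-module without non-zero $A$-fixed vectors.
\end{Lemma}

\begin{proof}
Put $C:=A/\ker\lambda$ and $I:=\MZ_pC/(\sum_{c\in C}c)$. This is a lattice for $AS$, where $A$ acts by multiplication and $S$ by automorphisms. The augmentation maps $I$ onto the trivial module $\MZ/p^k\MZ$. So $\ind_S^Q(W/p^kW)$ is a section of
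$$\ind_{AS}^G(\MQ_p\otimes I\otimes W)=\bigoplus_{j=1}^k\ind_{AS}^GV_j,\qquad V_j:=\MQ_p(\zeta_{p^j})\otimes W .$$
An $AS$-submodule of $V_j$ is a $\MQ_p(\zeta_{p^j})$-subspace. The reduction of the lattice $\MZ_p[\zeta_{p^j}]\otimes W$ modulo $1-\zeta_{p^j}$ is the irreducible module $W/pW$, so $V_j$ is irreducible. Its restriction to $A$ is homogeneous, and by assumption the inertia group is $AS$. Hence $\ind_{AS}^GV_j$ is irreducible by Clifford theory. The characters of $A$ that occur in this module have order $p^j$, which distinguishes the $k$ summands.
\end{proof}

\begin{Remark}\label{lift}
If $S$ is $p$-solvable, then every irreducible $\MF_pS$-module is of the form $W/pW$. Indeed, by \cite{Isa} there is a Galois stable set of irreducible characters of $S$ that is mapped bijectively onto the irreducible Brauer characters by restriction to the $p$-regular elements. So each of these characters generates the same field over $\MQ_p$ as its Brauer character. Its Schur index over $\MQ_p$ then divides its decomposition number $1$ (see \cite[Theorem IV.9.3]{Feit}).
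\end{Remark}

\begin{Example}\label{abelian}
Let $A=C_1\times\dots\times C_d$ be a product of non-trivial cyclic $p$-groups with $|C_1|\geq\dots\geq|C_d|$. The \emph{support} of $\varepsilon\in\hat A$ is the set of all $i$ such that $\varepsilon$ is non-trivial on $C_i$. The trivial module $C_1$ embeds into $T_1:=\MQ_p/\MZ_p$. For $i\geq2$, Lemma \ref{clifford} with $Q=1$ embeds the trivial module $C_i$ into a multiplicity-free $C_{i-1}$-torus $T_i$ without trivial constituent.

View the $T_i$ as $A$-tori and the projections $A\to C_i$ as cocycles. If $i$ is the position of the first non-trivial component of an element $x$ of order $p$, then the $i$-th cocycle detects $x$ by Lemma \ref{basic} (b). So $A$ has a multiplicity-free special torus all of whose linear characters have support of size at most $1$.
\end{Example}

\subsection{Congruences between linear characters}

Put $K:=\MQ_p(\zeta_p)$ and $\cO:=\MZ_p[\zeta_p]$.

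\begin{Lemma}\label{congr}
Let $A$ be a finite abelian group and let $U\leq\hat A$ be elementary abelian of order $p^u>1$.
\begin{itemize}
\item[(a)] There is a $\MZ_pA$-lattice $I(U)$ with character $\sum_{1\neq\varepsilon\in U}\varepsilon$ that maps onto the trivial module $\MZ/p^u\MZ$.
\item[(b)] Let $u=m(p-1)$, and let $X$ consist of one generator of each subgroup of order $p$ of $U$. There is an $\cO A$-lattice $J(X)$ with character $\sum_{\varepsilon\in X}\varepsilon$ over $K$ that maps onto the trivial module $\cO/p^m\cO$.
\end{itemize}
\end{Lemma}

\begin{proof}
Extend characters linearly to the group ring and denote the augmentation by $\alpha$.

(a) Let $I(U)$ be the quotient of $\MZ_pA$ by the ideal of all $f$ such that $\varepsilon(f)=0$ for all $1\neq\varepsilon\in U$. For such an $f$ the orthogonality relations give
$$\alpha(f)=\sum_{\varepsilon\in U}\varepsilon(f)\in p^u\MZ_p .$$
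So $\alpha$ induces the desired surjection.

(b) Let $J(X)$ be the quotient of $\cO A$ by the ideal of all $f$ such that $\varepsilon(f)=0$ for all $\varepsilon\in X$. For such an $f$ let $f'\in\MZ_pA$ be the product of its $p-1$ conjugates under the Galois group of $K/\MQ_p$, acting on the coefficients. Every non-trivial element of $U$ is Galois conjugate to an element of $X$ and hence vanishes on $f'$. By the proof of (a), $p^{m(p-1)}$ divides $\alpha(f')$, which is the norm of $\alpha(f)$. Therefore $\alpha(f)\in p^m\cO$.
\end{proof}

\section{Groups with multiplicity-free holonomy}

For a $p$-group $G$ put $P_1:=G$ and $P_{i+1}:=P_i^p[P_i,G]$. The \emph{$p$-class} of $G$ is the least $c$ such that $P_{c+1}=1$.

\begin{Theorem}\label{main}
The following groups are admissible and hence satisfy the conjecture.
\begin{itemize}
\item[(a)] The groups $G\times(\MZ/n\MZ)^k$, where $G$ is an arbitrary finite group, $n$ is the product of the prime divisors of $|G|$, and $k$ is sufficiently large in terms of $G$.
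\item[(b)] The metabelian $p$-groups of $p$-class at most $c$ that need at least $d_0(c)$ generators. Here $d_0(c)$ depends only on $c$.
\item[(c)] The solvable groups all of whose Sylow subgroups are abelian.
\item[(d)] The solvable groups that have a chief series all of whose factors are complemented.
\end{itemize}
\end{Theorem}

For fixed $p$ and $c$, part (b) leaves out only finitely many metabelian $p$-groups of $p$-class at most $c$. In particular it covers all groups of order $p^n$ and $p$-class $2$ once $n$ is large. Higman \cite{Hig} shows that there are at least $p^{\frac{2}{27}n^3-O(n^2)}$ of these, and Sims \cite{Sims} shows that the number of all groups of order $p^n$ is $p^{\frac{2}{27}n^3+O(n^{8/3})}$.

\begin{Corollary}
The number of groups of order $p^n$ that satisfy the conjecture is $p^{\frac{2}{27}n^3+O(n^{8/3})}$.
\end{Corollary}

Part (a), Proposition \ref{global} and the criterion of \cite{Sz96} quoted in the introduction also give the following.

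\begin{Corollary}
Let $G$ be a $2$-group all of whose irreducible rational representations stay irreducible over the reals. For all large $k$ the group $G\times(\MZ/2\MZ)^k$ is the holonomy group of a Bieberbach group with finite outer automorphism group.
\end{Corollary}

\section{The proof of Theorem \ref{main}}

\subsection{Direct products with an abelian group}

Let $p$ divide $|G|$. By Lemma \ref{basic} (c) it suffices to show that $G\times A$ is $p$-admissible for $A=(\MZ/p\MZ)^k$ and all large $k$.

Put $\Lambda:=\cO\otimes\Omega^2\MZ_p$, an $\cO G$-lattice. By Example \ref{heller} there is a cocycle $c:G\to T(\Lambda)$ that detects all elements of order $p$ of $G$. Choose an $\cO G$-sublattice $\Lambda_1\oplus\dots\oplus\Lambda_s$ of finite index in $\Lambda$ such that the $KG$-modules $K\Lambda_i$ are irreducible. The natural map
$$\nu:\bigoplus_{i=1}^sT(\Lambda_i)\to T(\Lambda)$$
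is surjective with finite kernel. So there is $m\geq1$ such that
$$B:=\bigoplus_{i=1}^sp^{-m}\Lambda_i/\Lambda_i$$
contains $\ker\nu$ and all values of $c$ lie in $\nu(B)$.

Put $u:=m(p-1)$ and let $k\geq s(u+1)$. Identify $\hat A$ with $\MF_p^k$ and choose $s$ disjoint sets of $u+1$ coordinates. Let $U_i$ consist of the vectors of coordinate sum $0$ that are supported on the $i$-th set. The groups $U_i$ have order $p^u$ and pairwise trivial intersection, and their non-trivial elements have support of size at least $2$. Choose $X_i\subset U_i$ and $J_i:=J(X_i)$ as in Lemma \ref{congr} (b), and let $J_i'$ be the kernel of $J_i\to\cO/p^m\cO$. Define the $(G\times A)$-torus
$$T_i:=T(\Lambda_i\otimes_{\cO}J_i').$$
It contains the finite submodule $\Lambda_i\otimes_{\cO}(J_i/J_i')$, on which $A$ acts trivially.

As $J_i$ is free over $\cO$, the surjection $J_i\to\cO/p^m\cO$ lifts to an $\cO$-linear map $\varphi_i:J_i\to\cO$. Then $\varphi_i(J_i')\subseteq p^m\cO$. So $\mathrm{id}\otimes p^{-m}\varphi_i$ induces a $G$-homomorphism $T_i\to T(\Lambda_i)$, which maps $\Lambda_i\otimes_{\cO}(J_i/J_i')$ isomorphically onto $p^{-m}\Lambda_i/\Lambda_i$. We use these isomorphisms to view $B$ as a $(G\times A)$-submodule of $\bigoplus T_i$ and put
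$$T:=\Big(\bigoplus_{i=1}^sT_i\Big)\Big/\ker\nu .$$
This $(G\times A)$-torus contains $\nu(B)$, and there is a $G$-homomorphism $T\to T(\Lambda)$ that is the identity on $\nu(B)$. The map $(g,a)\mapsto c(g)\in\nu(B)$ is a cocycle of $G\times A$ with values in $T$. Its restriction to $G$ maps to $c$, so it detects all elements of order $p$ in $G\times1$.

The $\MQ_p[G\times A]$-module underlying $T$ is the sum of the modules $K\Lambda_i\otimes\varepsilon$ for $1\leq i\leq s$ and $\varepsilon\in X_i$. The image of $A$ generates the scalars $K$, so every $\MQ_p[G\times A]$-submodule of $K\Lambda_i\otimes\varepsilon$ is a $KG$-submodule. Hence these modules are irreducible over $\MQ_p$. They are pairwise non-isomorphic, because the kernels of the characters $\varepsilon$ are distinct.

The elements of order $p$ outside $G\times1$ are detected on the inflation of the $A$-torus from Example \ref{abelian}. Its characters have support of size at most $1$, so it has no constituent in common with $T$. The sum of the two tori is multiplicity-free and special. This proves (a).

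\subsection{Metabelian $p$-groups}

Let $G$ be a metabelian $p$-group of $p$-class at most $c$ with minimal number of generators $d$. Write
$$A:=G/G'=C_1\times\dots\times C_d$$
as in Example \ref{abelian}. For $S\subseteq\{1,\dots,d\}$ we regard $A_S:=\prod_{i\in S}C_i$ as a quotient of $A$. Call $S$ \emph{small} if $|S|\leq c+1$.

\begin{Lemma}\label{magnus}
There is a number $t$ depending only on $c$ with the following property. There is a cocycle of $G$ that is injective on $G'$ and takes values in a quotient of the $A$-module
$$\bigoplus_{S\text{ small}}\big((\MZ/p^c\MZ)[A_S]\big)^t .$$
\end{Lemma}

\begin{proof}
Let $F$ be the free group on $x_1,\dots,x_d$. Map $x_i$ to an element of $G$ that lifts a generator of $C_i$. This defines a surjection $F\to G$. Let $R$ be the kernel of $F\to A$, and let $\fm$ be the ideal of $\MZ A$ generated by $p$ and the augmentation ideal. Put
$$M:=R^{\mathrm{ab}}/\fm^cR^{\mathrm{ab}} .$$
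The group $G'$ is abelian and annihilated by $\fm^c$, so $R\to G'$ factors through $M$. Define $F_S$, $R_S$ and $M_S$ in the same way, starting from the $x_i$ with $i\in S$ and the group $A_S$. The retraction $F\to F_S$ induces an $A$-homomorphism $M\to M_S$.

We claim that $M\to\bigoplus_{S\text{ small}}M_S$ is injective. For this we use the deletion endomorphisms familiar from the theory of varieties of groups \cite[Chapter 3]{Neu}. The normal subgroup $R$ is the normal closure of the elements $x_i^{|C_i|}$ and $[x_i,x_j]$. So as an abelian group $M$ is generated by the elements
\begin{equation}\label{span}
(x_{i_1}-1)\cdots(x_{i_r}-1)\,w,\qquad 0\leq r<c,
\end{equation}
where $w$ is the image of one of these relators. Each element \eqref{span} involves at most $c+1$ indices.

Let $e_i$ be the additive endomorphism of $M$ induced by sending $x_i$ to $1$ and fixing the other generators. The $e_i$ are commuting idempotents, so the identity of $M$ is the sum of the maps
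$$e(S):=\prod_{i\in S}(1-e_i)\prod_{i\notin S}e_i,\qquad S\subseteq\{1,\dots,d\}.$$
An element \eqref{span} that does not involve $i$ is fixed by $e_i$. Hence $e(S)=0$ unless $S$ is small. The map $\prod_{i\notin S}e_i$ factors through $M\to M_S$, and so does $e(S)$. This proves the claim.

For small $S$, the generators \eqref{span} show that the abelian group $M_S$ is generated by $t$ elements, where $t$ depends only on $c$. Embed $M_S$ into the module $N_S$ coinduced to $A_S$ from the abelian group $M_S$. Then $N_S$ is a quotient of $((\MZ/p^c\MZ)[A_S])^t$. As $H^2(A_S,N_S)=0$, the map $R_S\to M_S\subseteq N_S$ extends to a cocycle $F_S\to N_S$. Composing with the retractions we obtain a cocycle
$$F\to N:=\bigoplus_{S\text{ small}}N_S$$
that extends $R\to M\subseteq N$. Let $M_0$ be the kernel of $M\to G'$. Modulo $M_0$ this cocycle vanishes on the kernel of $F\to G$. So it induces a cocycle $G\to N/M_0$, whose restriction to $G'=M/M_0$ is the inclusion.
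\end{proof}

The direct sum in Lemma \ref{magnus} has at most $t(d+1)^{c+1}$ summands $(\MZ/p^c\MZ)[A_S]$. Put
$$r:=\left\lfloor\frac{d}{c(2c+3)}\right\rfloor .$$
The characters of $A$ of order dividing $p$ form a group $\MF_p^d$. Repeating each coordinate $2c+3$ times embeds $\MF_p^{cr}$ into this group, and all non-trivial elements of the image $\mathcal C$ have support of size at least $2c+3$. Identify $\mathcal C$ with $\MF_{p^c}^{\,r}$. For $r\geq1$ its one-dimensional $\MF_{p^c}$-subspaces are at least $2^{r-1}$ subgroups of order $p^c$ with pairwise trivial intersection.

Choose $d_0(c)$ such that $2^{r-1}\geq t(d+1)^{c+1}$ for all $d\geq d_0(c)$, and assume that $d\geq d_0(c)$. Then we may assign to each summand $(\MZ/p^c\MZ)[A_S]$ its own subgroup $U\leq\mathcal C$ from this family. By Lemma \ref{congr} (a) the summand is a quotient of the lattice
$$\MZ_p[A_S]\otimes I(U)$$
with diagonal action of $A$. Let $V$ be the sum of the corresponding $\MQ_pA$-modules. Its character is the sum, over all summands, of the products $\eta\varepsilon$ with $\eta\in\hat A_S$ and $1\neq\varepsilon\in U$.

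Assume that two such products $\eta\varepsilon$ and $\eta'\varepsilon'$ are equal. Then $\varepsilon^{-1}\varepsilon'\in\mathcal C$ has support of size at most $2c+2$, so $\varepsilon=\varepsilon'$. Hence both belong to the same summand and $\eta=\eta'$. So $V$ is multiplicity-free. Moreover all its linear characters have support of size at least $c+2$.

The module in which the cocycle of Lemma \ref{magnus} takes its values is a section of $V$, so it embeds into a torus for $V$. As $G'$ acts trivially on $V$, the cocycle detects all elements of order $p$ in $G'$ by Lemma \ref{basic} (b). The remaining elements of order $p$ are detected on the torus of Example \ref{abelian}, which has no constituent in common with $V$. This proves (b).

\subsection{Abelian Sylow subgroups}

We show that a $p$-solvable group $G$ with abelian Sylow $p$-subgroups is $p$-admissible. Such a group has $p$-length at most $1$. After factoring out $O_{p'}(G)$ we may hence assume that $G=P\rtimes Q$, with an abelian $p$-group $P$ and a $p'$-group $Q$. The ring $\MZ_pQ$ is a product of matrix rings over unramified extensions of $\MZ_p$. So
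$$P=B_1\oplus\dots\oplus B_d,\qquad B_i\cong W_i/p^{k_i}W_i,\qquad k_1\geq\dots\geq k_d\geq1,$$
with irreducible $\MZ_pQ$-lattices $W_i$. The module $B_1$ embeds into the torus $T_1:=T(W_1)$.

Let $i\geq2$. Choose $\lambda_1\in\hat B_{i-1}$ of order $p$ and let $S$ be the stabilizer of $\langle\lambda_1\rangle$ in $Q$. It acts on $\langle\lambda_1\rangle$ by a character $S\to\MF_p^\times$, which we lift to $\MZ_p^\times$. The group $\hat B_{i-1}$ is homocyclic of exponent at least $p^{k_i}$, so $\lambda_1$ has a $p^{k_i-1}$-th root. Apply to this root the idempotent of $\MZ_pS$ belonging to the lifted character. We obtain a character $\lambda$ of order $p^{k_i}$ such that $\langle\lambda\rangle$ is $S$-invariant and contains $\lambda_1$. All non-trivial subgroups of $\langle\lambda\rangle$ therefore have stabilizer $S$.

Let $W$ be an irreducible direct summand of $W_i|_S$. Then $W/pW$ is irreducible, and $W_i$ is a direct summand of $\ind_S^QW$. By Lemma \ref{clifford}, $B_i$ embeds into a multiplicity-free $(B_{i-1}\rtimes Q)$-torus $T_i$ whose constituents are non-trivial on $B_{i-1}$.

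Inflate all $T_i$ to $G$. Then $B_j$ acts trivially on $T_i$ for $j\neq i-1$, so $\bigoplus T_i$ is multiplicity-free. The projections $G=P\rtimes Q\to B_i\subseteq T_i$ are cocycles. An element $x$ of order $p$ lies in $P$. If $i$ is the position of its first non-zero component, then $x$ acts trivially on $T_i$ and is detected by the $i$-th cocycle. This proves (c).

\subsection{Complemented chief factors}

Let $G$ be $p$-solvable with chief series $G=N_1>N_2>\dots$, and let $\mathcal I$ be the set of all $i$ such that $B_i:=N_i/N_{i+1}$ is a $p$-group. Assume that $B_i$ has a complement in $G/N_{i+1}$ for all $i\in\mathcal I$. We show that $G$ is $p$-admissible.

A complement defines a cocycle $c_i:G\to B_i$ that extends the projection $N_i\to B_i$. With $Q_i:=G/C_G(B_i)$ we obtain an epimorphism
$$\pi_i:G\to B_i\rtimes Q_i,\qquad g\mapsto(c_i(g),\,gC_G(B_i)),$$
such that $\pi_i(N_i)=B_i$ and $\pi_i(N_{i+1})=1$. For each $i\in\mathcal I$ we define a $G$-torus $T_i$ that contains $B_i$ and on which $N_i$ acts trivially. There are two cases.
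\begin{itemize}
\item[(i)] No $B_j$ with $j\in\mathcal I$, $j<i$ is $G$-isomorphic to $B_i$. By Remark \ref{lift}, $B_i$ lifts to a $\MZ_pQ_i$-lattice $W_i$. Put $T_i:=T(W_i)$.
\item[(ii)] Otherwise let $j\in\mathcal I$ be maximal with $j<i$ and $B_j\cong B_i$, so that $Q_j=Q_i$. Choose $1\neq\lambda\in\hat B_j$ and let $S$ be the stabilizer of $\langle\lambda\rangle$ in $Q_j$. Let $W$ be a $\MZ_pS$-lattice that lifts an irreducible quotient of $B_i|_S$. By Frobenius reciprocity $B_i$ embeds into $\ind_S^{Q_j}(W/pW)$. So Lemma \ref{clifford} with $k=1$ gives a multiplicity-free $(B_j\rtimes Q_j)$-torus containing $B_i$. Let $T_i$ be its inflation along $\pi_j$.
\end{itemize}
The tori in (i) belong to irreducible modules. These are pairwise non-isomorphic, because their reductions are. The constituents of a torus in (ii) are non-trivial on $N_j$ and trivial on $N_{j+1}$, which determines $j$ and hence $i$. In particular the image of $G$ on such a constituent has a non-trivial normal $p$-subgroup. In case (i) the image is $Q_i$, and $O_p(Q_i)=1$. So $\bigoplus_{i\in\mathcal I}T_i$ is multiplicity-free.

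An element of order $p$ lies in $N_i\setminus N_{i+1}$ for some $i\in\mathcal I$ and is then detected by $c_i$. This proves (d) and completes the proof of Theorem \ref{main}. \qed

\section{The groups $S_n$, $A_n$ and $\GL_n(q)$}

For these groups suitable tori are obtained by induction from small subgroups.

\begin{Theorem}\label{linear}
The symmetric groups $S_n$, the alternating groups $A_n$ and the general linear groups $\GL_n(q)$ are admissible for all $n$ and all prime powers $q$.
\end{Theorem}

One case needs a separate argument.

\begin{Lemma}\label{A6}
The group $A_6$ is $3$-admissible.
\end{Lemma}

\begin{proof}
Let $Y\leq\MZ_3^6$ be the sublattice of vectors of coordinate sum $0$, and put $L:=\bigwedge^2Y$ and $T:=T(L)$. The character of $L$ is irreducible of degree $10$. The module $Y/3Y\leq\MF_3^6$ contains the all-ones vector $\mathbf 1$. The quotient $D$ by $\langle\mathbf 1\rangle$ is the unique irreducible $\MF_3A_6$-module of dimension $4$. So the $3$-torsion $T[3]\cong L/3L$ has a submodule $D$ with quotient $\bigwedge^2D$.

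Let $x$ be $(1,2,3)$ or $(1,2,3)(4,5,6)$. In both cases $(1+x+x^2)(e_1-e_4)$ is non-zero in $D$, so the restriction of $D$ to $\langle x\rangle$ is $\MF_3\langle x\rangle\oplus\MF_3$. Hence $\bigwedge^2D$ is free over $\MF_3\langle x\rangle$, and the restriction of $L/3L$ is $\MF_3\oplus(\MF_3\langle x\rangle)^3$. The indecomposable $\MZ_3\langle x\rangle$-lattices reduce to the Jordan blocks of size $1$, $2$ and $3$, so the restriction of $L$ is $\MZ_3\oplus(\MZ_3\langle x\rangle)^3$. In particular the group of $x$-fixed points in $T$ is divisible. It follows that both maps
$$H^1(\langle x\rangle,D)\to H^1(\langle x\rangle,T[3])\to H^1(\langle x\rangle,T)$$
are injective.

Let $c_1\in H^1(A_6,D)$ be the class of the extension
$$0\to D\to\MF_3^6/\langle\mathbf 1\rangle\to\MF_3\to0 .$$
It splits over $\langle(1,2,3)\rangle$, which fixes $e_4$. It does not split over $\langle x\rangle$ for $x=(1,2,3)(4,5,6)$, because every $v\in\MF_3^6$ with $(x-1)v\in\langle\mathbf 1\rangle$ has coordinate sum $0$. An exceptional outer automorphism of $A_6$ preserves the isomorphism type of $D$ and interchanges the two classes of elements of order $3$. It therefore transforms $c_1$ into a class $c_2\in H^1(A_6,D)$ with the opposite behavior. The image of $c_1+c_2$ in $H^1(A_6,T)$ detects all elements of order $3$.
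\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
\emph{Symmetric groups.} Let $p\leq n$. The Brauer tree of the principal block of $S_p$ is the line formed by the hook partitions. So the special $S_p$-torus of Example \ref{heller} has character $\chi^\mu$, where $\mu=(2)$ for $p=2$ and $\mu=(p-2,1,1)$ for odd $p$. Inflate this torus to $S_p\times S_{n-p}$ and induce it to $S_n$. Every element of order $p$ has a $p$-cycle, so the result is special by Lemma \ref{basic} (c) and (d). By Pieri's rule its character is the multiplicity-free sum of the $\chi^\lambda$, where $\lambda$ arises from $\mu$ by adding a horizontal strip of $n-p$ boxes.

\emph{Alternating groups.} The restriction of this torus to $A_n$ is special. It is multiplicity-free unless two distinct conjugate partitions occur.

For $p=2$ we may assume $n\geq4$. The partitions are $(n)$, $(n-1,1)$ and $(n-2,2)$, and no two of them are conjugate.

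For odd $p$ we may assume $n\geq2p$ by Example \ref{heller}. Each $\lambda$ has at most four rows and its first row has length at least $n-p$. So a conjugate pair requires $n-p\leq4$, that is $p=3$ and $n\in\{6,7\}$. For $n=7$ the partitions are $(5,1,1)$ and $(4,1,1,1)$, which are not conjugate. The case $n=6$ is Lemma \ref{A6}.

\emph{General linear groups.} Let $p$ divide $|\GL_n(q)|$. Put $e:=2$ if $p$ divides $q$, and otherwise let $e$ be the order of $q$ modulo $p$. Every element of order $p$ stabilizes an $e$-dimensional subspace on which it acts non-trivially. Let $T$ be a special $\GL_e(q)$-torus. By Lemma \ref{basic} we obtain a special $\GL_n(q)$-torus if we inflate $T$ to the stabilizer of such a subspace and induce.

On characters this operation is the Harish-Chandra product $\rho\mapsto\rho\circ1$ with the trivial character of $\GL_{n-e}(q)$. For irreducible $\rho$ the character $\rho\circ1$ is multiplicity-free by Pieri's rule. If $\rho$ and $\rho'$ have different cuspidal supports, then $\rho\circ1$ and $\rho'\circ1$ have no common constituent (see \cite{Zel} for both facts). So it suffices to find a special $T$ whose character is a sum of irreducible characters with pairwise different cuspidal supports. We use the following tori.
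\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|l|l|}
\hline
Case & Character of $T$\\
\hline\hline
$p\nmid q$ & irreducible, or a sum of distinct cuspidal characters\\
\hline
$q=p\in\{2,3\}$ & irreducible\\
\hline
$q=4$, $p=2$ & $1+\tau\circ\tau^{-1}$\\
\hline
$q=p^f\geq5$ & $\sum_{i=0}^{f-1}\tau^{p^i}\circ\tau^{-p^i}$\\
\hline
\end{tabular}
\end{center}
Here $\tau$ is the Teichm\"uller character of $\MF_q^\times$.

In the first two cases $\GL_e(q)$ has cyclic Sylow $p$-subgroups and we take the torus of Example \ref{heller}. For $p\nmid q$ the exceptional characters in the principal block are cuspidal \cite{FS}. For $q=p\leq3$ the exceptional multiplicity is $1$.

For $q=4$ we have $\GL_2(4)\cong A_5\times\MZ/3\MZ$. The special $A_5$-torus constructed above has constituents of degree $1$, $4$ and $5$. The one of degree $4$ has defect zero, so it yields a cohomologically trivial direct summand, which we omit. The one of degree $5$ is $\tau\circ\tau^{-1}$.

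Finally let $q=p^f\geq5$. Let the Borel subgroup act on $W:=\MZ_p[\zeta_{q-1}]$, where $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ acts as multiplication by $\tau(a/d)$. Sending this matrix to $b/d\in\MF_q\cong p^{-1}W/W$ defines a cocycle with values in $T(W)$. It detects all non-trivial unipotent elements of the Borel subgroup by Lemma \ref{basic} (b). The induced $\GL_2(q)$-torus is special and has the character given in the table. Its summands are irreducible because $\tau^2\neq1$. Their cuspidal supports are distinct because $0<p^i\pm1<q-1$ for $0<i<f$.
\end{proof}

All irreducible rational representations of $S_n$ are absolutely irreducible. So by \cite{Sz96} the Bieberbach groups obtained for $S_n$ have finite outer automorphism group.

\begin{Remark}\label{open}
We have not been able to remove the direct factor from Theorem \ref{main} (a) for general $G$, and we know of no counterexample to the conjecture. The proof of (a) needs a large supply of linear characters that twist each irreducible module into distinct modules. The proof of (b) finds such characters in $G$ itself, but there only modules for $G/G'$ have to be twisted. In particular our methods do not decide the conjecture for all $p$-groups with few generators and large $p$-class.
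\end{Remark}

\end{document}
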